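# Shape and Depth of the Correlation Hole at the End of the Finite One-Dimensional Anderson Chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the disorder-averaged survival probability of a particle released near an end of the finite one-dimensional (1D) Anderson chain. The disorder strength $W$ tends to zero at any fixed value of $\xi\propto(W^2L)^{-1}$, where $L$ is the number of sites. For a particle starting on site $n_0$, we prove that the $t^{-3}$ decay ends on a flat floor of height $n_0W^2/24$. The floor lasts from $t\sim L^{1/3}$ until the first echo at $t=L$, so the correlation hole lacks the ramp of full random matrices. At later times, the window-averaged survival probability is the same floor plus a positive sum of revivals, which we express through a birth-and-death process. We also obtain the saturation value. This gives the depth of the hole in closed form and shows that it increases strictly from 0 to 1 with $\xi$.

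## I. Introduction

Correlations between energy levels can be detected in the probability of finding a system in its initial state. For full random matrices, this survival probability decays as $t^{-3}$, falls below its infinite-time average, and returns to it along a ramp that is initially linear. The dip is called the correlation hole [1–3]. Its relative depth is $1/3$ for the Gaussian orthogonal ensemble (GOE).

The finite 1D Anderson model has levels that range from uncorrelated to almost equidistant, depending on the ratio $\xi$ of the localization length to the size [4,5]. Torres-Herrera, Méndez-Bermúdez, and Santos [6] studied its dynamics. They derived the survival probability of the clean chain, which decays as $t^{-3}$ near an end. With disorder, they found numerically that this decay persists, that a correlation hole follows it, and that the hole deepens as $\xi$ grows. They gave no expression for its shape or depth.

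The analytical results closest to this problem concern other quantities. The local eigenvalue statistics at fixed $W^2L$ were identified by Kritchevski, Valkó, and Virág [5]. Infinite-time averages of the survival probability were studied by Kozlov [7] for the end of a semi-infinite chain, and by Luck [8] for the average over initial sites. Fyodorov [9] obtained the finite-length distribution of eigenfunction intensities at the boundary of a continuum sample from that of the Wigner delay time [10]. The power of a pulse reflected by an open random medium is also known [11,12].

Here we derive the time dependence for the closed disordered chain, for every $\xi$ and every initial site at a fixed distance from the end. The results are proved, with the full band included. Before the first echo, they hold at each individual time, with no smoothing.

Our tools are the moments of the reflection amplitude, which go back to Berezinskii [13], and their representation by a jump process [12]. We add two ingredients. One is an estimate of the correlations between distant energies that is strong enough to be Fourier transformed. The other is a sum rule, related to Kotani's identity for the Lyapunov exponent [14], that separates the floor from the revivals.

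Section II defines the model, and Sec. III treats the local density of states. The results on the dynamics are in Sec. IV and are discussed in Sec. V. The proofs are in the appendices.

## II. Finite 1D Anderson Model

The Hamiltonian is

$$
H=\sum_{n=1}^{L}\epsilon_n|n\rangle\langle n|-\sum_{n=1}^{L-1}\big(|n\rangle\langle n+1|+|n+1\rangle\langle n|\big). \tag{1}
$$

The $\epsilon_n$ are independent and uniform in $[-W/2,W/2]$, with variance $\sigma^2=W^2/12$. The proofs apply unchanged if $\epsilon_n/\sigma$ has any fixed bounded distribution with mean 0 and variance 1. Disorder averages are denoted by $\mathbb E$.

### A. Parameter for the Analysis

With $\xi$ normalized as in Ref. [6], we use

$$
g=\sigma^2L=\left[\frac{\Gamma(1/4)}{\Gamma(3/4)}\right]^2\frac1\xi\approx\frac{8.754}{\xi}. \tag{2}
$$

Unless stated otherwise, limits mean $L\to\infty$ with $g\in(0,\infty)$ and the initial site $n_0$ fixed. The letters $c,C$ denote positive constants independent of $L$. Inside the band we write

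$$
E=-2\cos k,\qquad s=\sin k,\qquad x=\frac{g}{4s^2}, \tag{3}
$$

where $x$ is the length of the chain in units of the backscattering mean free path.

## III. Properties of the Local Density of States

### A. Reflection Amplitude

Let $\mu$ be the local density of states (LDOS) of site 1, that is, the spectral measure of $|1\rangle$. Let $m=\langle1|(H-z)^{-1}|1\rangle$ with $z=E+i\eta$ and $\eta>0$. Then $\operatorname{Im}m/\pi$ is $\mu$ convolved with a Lorentzian of width $\eta$. The reflection amplitude $R$ lies in the unit disk and satisfies

$$
R=\frac{m-e^{ik}}{m-e^{-ik}},\qquad \operatorname{Im}m=s\Big(1+2\operatorname{Re}\sum_{p\ge1}R^p\Big). \tag{4}
$$

Attaching a site of energy $\epsilon$ in front of the chain sends $m$ to $1/(\epsilon-z-m)$. Equivalently,

$$
R\mapsto e^{2ik}\phi(R),\qquad \frac1{1-\phi(R)}=\frac1{1-R}+v,\qquad v=\frac{\eta+i\epsilon}{2s}. \tag{5}
$$

Thus $\phi$ is the time-one flow of $vD$, where $D=(1-R)^2\partial_R$. This flow preserves the closed disk.

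For other sites, the eigenvalue recursion gives $|n_0\rangle=Q(H)|1\rangle$ with a real polynomial $Q$ of degree $n_0-1$. The LDOS of site $n_0$ is therefore $Q^2d\mu$. The coefficients of $Q^2$ differ by $O(\sigma)$ from those of the polynomial

$$
h_0(E)=\frac{\sin^2n_0k}{s^2},\qquad\text{for which}\qquad \int_0^\pi h_0^2s^2\,dk=\frac{\pi n_0}{2}. \tag{6}
$$

The integral follows from $\sin^4y=\sin^2y-\frac14\sin^22y$ and $\int_0^\pi(\sin nk/\sin k)^2dk=\pi n$.

### B. Moments at Two Energies

Let $R'$ be the complex conjugate of the amplitude at $E'+i\eta$, and define $w_{pq}=\mathbb E[R^pR'^q]$. Suppose that $\eta=O(\sigma^2)$, $s,s'\ge\kappa$, $p,q\le P+2$, and $u=\sigma P/\kappa\le1$.

We expand the flow to second order and average over the new site. This applies to $R^pR'^q$ the operator

$$
1+\frac\eta2\Big(\frac Ds+\frac{D'}{s'}\Big)-\frac{\sigma^2}8\Big(\frac Ds-\frac{D'}{s'}\Big)^2 .
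$$

The remainder is $O(u^3)$, because the flow stays in the disk. Since $DR^p=p(R^{p-1}-2R^p+R^{p+1})$, we obtain

$$
\begin{aligned}
e^{-2i(pk-qk')}w^{\rm new}_{pq}={}&(1-c_{pq})w_{pq}+\frac{\sigma^2pq}{4ss'}\,(w_{p+1,q+1}+w_{p-1,q-1})\\
&+\sum_{\substack{|j|+|l|\le2\\ j\ne l}}b_{jl}\,w_{p+j,q+l}+O(u^3).
\end{aligned}\tag{7}
$$

The coefficients $b_{jl}$ are $O(u^2)$, no negative index occurs, and

$$
c_{pq}=\eta\Big(\frac ps+\frac q{s'}\Big)+\frac{\sigma^2}4\Big(\frac{3p^2}{s^2}+\frac{3q^2}{s'^2}-\frac{4pq}{ss'}\Big)\ \ge\ \eta(p+q). \tag{8}
$$

## IV. Time Evolution

The averaged survival probability and its saturation value are

$$
S(t)=\mathbb E|A(t)|^2,\qquad \overline S=\mathbb E\sum_\alpha|\langle n_0|\psi_\alpha\rangle|^4,
$$

where $A(t)=\langle n_0|e^{-iHt}|n_0\rangle$ and the $|\psi_\alpha\rangle$ are the eigenstates. For the clean semi-infinite chain, the amplitude is [6]

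$$
A_0(t)=\mathcal J_0(2t)-(-1)^{n_0}\mathcal J_{2n_0}(2t), \tag{9}
$$

with Bessel functions $\mathcal J_n$. Its square oscillates about $n_0^4/(2\pi t^3)$ at long times.

### A. Power-law Decay and the Floor

Our first result, proved in Appendix B, describes the evolution before the first echo. *For every $\tau_0<1$ there are $c,C>0$ such that, for all large $L$ and all $0\le t\le\tau_0L$,*

$$
\boxed{\ \Big|S(t)-A_0(t)^2-\frac{n_0\sigma^2}{2}\Big|\le C\sigma^c\big[(1+t)^{-3}+\sigma^2\big].\ } \tag{10}
$$

The power law therefore ends at

$$
t_*\simeq n_0\left(\frac{12}{\pi W^2}\right)^{1/3}\propto L^{1/3}.
$$

After $t_*$, the survival probability stays at $n_0\sigma^2/2=n_0W^2/24$. There is no ramp for any $\xi$, including the values at which the spacing distribution resembles that of a Gaussian ensemble.

The floor has the value given by first-order perturbation theory for $A(t)$. However, Eq. (10) is not restricted to the perturbative regime. When $g$ is large, it holds long after the particle has undergone multiple scattering and has felt localization.

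### B. Revivals

Let $\widehat N_y$, $0\le y\le1$, be the Markov chain on $\{1,2,\dots\}$ with jumps

$$
n\to n\pm1\quad\text{at rates}\quad x\,n(n\pm1).
$$

Let $\widehat{\mathbb P}_p$ be its law when $\widehat N_0=p$, and let $\Theta=\int_0^1\widehat N_y\,dy$. We define a positive measure in the scaled time $\tau=t/L$ by

$$
\nu(d\tau)=\frac4\pi\int_0^\pi dk\,\frac{\sin^4n_0k}{\sin k}\sum_{p\ge1}\widehat{\mathbb P}_p\Big(\frac{\Theta}{\sin k}\in d\tau\Big). \tag{11}
$$

Our second result is proved in Appendix C. *For all $0<\tau_1<\tau_2<\infty$,*

$$
\boxed{\ \int_{\tau_1L}^{\tau_2L}S(t)\,dt\ \longrightarrow\ \frac{n_0g}{2}(\tau_2-\tau_1)+\nu([\tau_1,\tau_2]).\ } \tag{12}
$$

The first term is the floor. Since $\Theta\ge1$, the measure $\nu$ vanishes for $\tau<1$. Since it is positive, no later window average falls below the floor in this limit. Hence $n_0\sigma^2/2$ is the bottom of the hole.

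The paths without jumps have $\Theta=p$ and probability $e^{-2xp^2}$. For $n_0=1$, their contribution to the density of $\nu$ is

$$
\frac8\pi\,e^{-g\tau^2/2}\sum_{1\le p<\tau}\frac{p^4}{\tau^4\sqrt{\tau^2-p^2}}. \tag{13}
$$

This produces peaks at integer multiples of $L$, as observed in Ref. [6], with weights damped by the factor $e^{-gp^2/2}$.

### C. Correlation Hole

Our third result is proved in Appendix D. *The saturation value satisfies*

$$
\boxed{\ L\overline S\longrightarrow\frac{n_0g}2+M(g),\qquad M(g)=\frac4\pi\int_0^\pi\sin^4(n_0k)\,\Psi\Big(\frac{g}{4\sin^2k}\Big)dk,\ } \tag{14}
$$

*where*

$$
\Psi(x)=\frac{2e^{-x/4}}{\sqrt\pi}\int_0^\infty e^{-r^2}\frac{r\sqrt x}{\sinh(r\sqrt x)}\,dr. \tag{15}
$$

The relative depth of the hole, measured from $\overline S$ down to the floor, is therefore

$$
\Delta=\frac{M(g)}{M(g)+n_0g/2}. \tag{16}
$$

The function $\Psi$ decreases strictly from 1 to 0, so $M$ decreases strictly from $3/2$ to 0. Consequently, *the hole is present for every $\xi$, and its depth increases strictly from 0 to 1 as $\xi$ increases.*

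At the two extremes we have $\Psi=1-x/3+O(x^2)$ and $\Psi\sim\pi^{3/2}e^{-x/4}/(2\sqrt x)$. Inserting these in Eq. (14), with Laplace's method for large $g$, gives

$$
\Delta=1-\frac{n_0g}{3}+o(g)\quad(g\to0),\qquad
\Delta\sim\frac{32\pi}{g^2}\,e^{-g/16}\quad(g\to\infty,\ n_0=1). \tag{17}
$$

From $\Psi(x)\le e^{-x/4}$ we also get

$$
\Delta\le\frac{3}{3+n_0\,g\,e^{g/16}}. \tag{18}
$$

At $\xi=1$, where Ref. [6] reports a GOE-like spacing distribution, Eq. (18) gives $\Delta<1/6$. This is less than half the GOE depth.

## V. Discussion

Near its end, the Anderson chain shares the $t^{-3}$ decay with full random matrices, but its correlation hole is different. The bottom is flat, its height depends only on $W$ and $n_0$, and the recovery begins abruptly with an echo from the far end. The depth depends on the initial site as well as on $\xi$, so the level statistics alone do not determine it. Equations (10) and (14) provide two separate dynamical measurements: the floor gives $W$, and the depth gives $\xi$.

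Two cases are not covered. For $t\ge L$, we control window averages and not the fast oscillations. We also keep $n_0$ fixed. Equation (18) shows that the hole fades at least as fast as $1/n_0$ when the initial site moves inward, but it does not apply to $n_0=L/2$. There the saturation value is expected to be dominated by band-edge states [8].

## Appendix A: Bounds on the LDOS

In this appendix, $\eta=\lambda\sigma^2$ with $\lambda>0$ fixed, and the length is either $g/\sigma^2$ or infinite. We set $\kappa_1=\sigma^{3/8}$ and $\mathcal E=\{|E|\ge2\cos\kappa_1\}$.

### 1. Band edges

Take $z_\pm=\pm2+i\kappa_1^2$, and let $H_0$ be the clean Hamiltonian. Since $\max|\epsilon_n|\ll\kappa_1^2$, the resolvent identity gives

$$
\|(H-z_\pm)^{-1}|1\rangle\|^2\le4\|(H_0-z_\pm)^{-1}|1\rangle\|^2\le C\int_0^\infty\frac{k^2dk}{k^4+\kappa_1^4}\le\frac C{\kappa_1}.
$$

For finite $L$, the sum over clean eigenstates is comparable to the integral because $L\kappa_1\gg1$.

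All the spectrum in $\{|E|\ge2\cos2\kappa_1\}$ lies within $C\kappa_1^2$ of $z_+$ or $z_-$. Its $\mu$-mass is thus at most $C\kappa_1^3$. The rest of the spectrum is at distance at least $c\kappa_1^2$ from $\mathcal E$. Convolving the two parts with the Lorentzian, we find for every realization

$$
\begin{aligned}
\|\operatorname{Im}m\|_{L^1(\mathcal E)}&\le C(\kappa_1^3+\eta\kappa_1^{-2})=O(\sigma^{9/8}),\\
\|\operatorname{Im}m\|_{L^2(\mathcal E)}&\le C(\kappa_1^3\eta^{-1/2}+\eta\kappa_1^{-3})=O(\sigma^{1/8}).
\end{aligned}\tag{A1}
$$

### 2. Interior of the band

Let $Y=1/(1-|R|^2)$. We show that, for $E\notin\mathcal E$, every $r\ge1$, and small $\sigma$,

$$
\mathbb E(\lambda sY)^r\le C_r. \tag{A2}
$$

The constant does not deteriorate as $\lambda$ decreases.

Put $\psi=(H-z)^{-1}|1\rangle$ and $\psi_0=1$. Then $m=\psi_1$, $\operatorname{Im}m=\eta\sum_{n\ge1}|\psi_n|^2$, and

$$
Y=\frac{|m-e^{-ik}|^2}{4s\operatorname{Im}m}.
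$$

Since $\operatorname{Im}m\ge c\eta$ and $\operatorname{Im}m\ge\eta|m|^2$, we always have $Y\le C/(s\eta)$. Now define

$$
X_n=\big(e^{-ikn}(\psi_{n+1}-e^{-ik}\psi_n),\ e^{ikn}(\psi_{n+1}-e^{ik}\psi_n)\big).
$$

The difference equation for $\psi$ becomes

$$
X_n=\Big[1+\frac{\epsilon_n-i\eta}{s}Z_n\Big]X_{n-1},\qquad 2is\,\psi_n=e^{ikn}X^{(1)}_{n-1}-e^{-ikn}X^{(2)}_{n-1},
$$

where the $Z_n$ are deterministic matrices of norm 1. Write $X_n=T_nX_0$.

Let $2/s\le n_1\le\min\{L,s/(100\eta)\}$. Until $\|T_n-1\|$ first exceeds $1/10$, the matrix $T_n-1$ is a martingale with increments $O(\sigma/s)$ plus a drift of norm at most $1.1\eta n/s$. By the maximal Azuma inequality, $\|T_n-1\|\le1/10$ for all $n\le n_1$, except with probability $Ce^{-cs^2/(\sigma^2n_1)}$.

Moreover,

$$
\sum_{n=1}^{n_1}|e^{ikn}X_0^{(1)}-e^{-ikn}X_0^{(2)}|^2\ge(n_1-1/s)|X_0|^2 .
$$

Outside the exceptional event, the triangle inequality then gives $\sum|\psi_n|^2\ge n_1|X_0|^2/(16s^2)$. As $|X_0|\ge|m-e^{-ik}|$, this implies $Y\le4s/(\eta n_1)$.

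Choosing $n_1=\lfloor s^2/(\sigma^2y)\rfloor$ yields

$$
\mathbb P(\lambda sY>8y)\le Ce^{-cy}\qquad\text{for}\quad\max\{1/g,100\lambda\}\le y\le\sigma^{-1/2}.
$$

Together with the deterministic bound on $Y$, this proves Eq. (A2). We use it through the inequalities

$$
\operatorname{Im}m\le4sY,\qquad |R|^p\le e^{-p/(2Y)}\le C_r(Y/p)^r. \tag{A3}
$$

## Appendix B: Derivation of the floor

### 1. Reductions

The moments $\langle n_0|H^j|n_0\rangle$ of the finite and semi-infinite chains agree for $j\le2(L-n_0)$. Expand $e^{-iEt}$ in Chebyshev polynomials on $[-E_{\max},E_{\max}]$, with $E_{\max}=2+\max|\epsilon_n|$. The two amplitudes differ by at most

$$
4\sum_{j>2(L-n_0)}|\mathcal J_j(E_{\max}t)|,
$$

which is exponentially small in $L$ for $t\le\tau_0L$. We may therefore take the chain to be semi-infinite.

For $t\le\sigma^{-1/3}$, Duhamel's formula gives $|A-A_0|\le C\sigma t\le C\sigma^{1/6}(1+t)^{-3/2}$. In this range we also have $\sigma^2\le C\sigma(1+t)^{-3}$, so Eq. (10) follows.

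Now let $\sigma^{-1/3}\le t\le g/\sigma^2$. For a fixed real polynomial $h$, put

$$
A_h=\int he^{-iEt}d\mu,\qquad A_h^0=\frac2\pi\int_0^\pi hs^2e^{-iEt}dk.
$$

By stationary phase, $A_h^0=O(t^{-3/2})$. We will show that

$$
\mathbb E(A_h-A_h^0)=O(\sigma^{1+c}),\qquad
\mathbb E|A_h-A_h^0|^2=\frac{\sigma^2}{\pi}\int_0^\pi h^2s^2dk+O(\sigma^{2+c}). \tag{B1}
$$

This implies Eq. (10). Indeed, Eq. (B1) applied to monomials shows that replacing $Q^2$ by $h_0$ changes the amplitude by $O(\sigma t^{-3/2}+\sigma^2)=O(\sigma^{3/2})$ in root mean square. We then use $A_{h_0}^0=A_0$, Eq. (6), and $2\sigma t^{-3/2}\le\sigma^2+t^{-3}$.

Set $\eta=\sigma^2$, and cut off $h$ smoothly outside $[-3,3]$. Multiplication by $h$ commutes with Lorentzian convolution up to $O(\eta\log(1/\eta))$ in total variation. Equations (4) and (A1) thus give

$$
e^{-\eta t}A_h(t)=A_h^0(t)+\sum_I\big[B_I(t)+B_I(-t)^*\big]+O(\sigma^{9/8}), \tag{B2}
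$$

where

$$
B_I(t)=\frac2\pi\int_Ihs^2e^{-iEt}\sum_{p\ge1}R^p\,dk .
$$

The intervals $I$ partition $[\kappa_1,\pi-\kappa_1]$. One is the central interval $I_0=[\kappa_0,\pi-\kappa_0]$, with $\kappa_0=\sigma^\theta$. The others are $O(\log(1/\sigma))$ dyadic edge intervals. We write $\kappa=\min_Is$. On an edge interval, both $|I|$ and $s$ are comparable to $\kappa$.

We choose

$$
P=\lceil\sigma^{-\gamma}/\kappa\rceil,\qquad\text{so that}\qquad u\asymp\sigma^{1-\gamma}\kappa^{-2}.
$$

The small exponents $0<\gamma<\theta$ are fixed at the end. By Eqs. (A2) and (A3), all moments with an index at least $P$ together contribute less than any power of $\sigma$. Hence, up to such an error,

$$
\mathbb E|B_I(t)|^2=\frac4{\pi^2}\iint_{I^2}hh's^2s'^2e^{-i(E-E')t}\sum_{p,q=1}^Pw_{pq}\,dk\,dk'. \tag{B3}
$$

### 2. Off-diagonal moments

On the semi-infinite chain, $w^{\rm new}_{pq}=w_{pq}$. Define

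$$
d_{pq}=\sigma^2+|\sin(pk-qk')|.
$$

For $(p,q)\ne(0,0)$, we have $\sigma^2\le c_{pq}\le1/2$, and so $|e^{-2i(pk-qk')}-1+c_{pq}|\ge c\,d_{pq}$. Call $(p+j,q+l)$ a neighbor of $(p,q)$ if $1\le|j|+|l|\le2$. Equation (7) gives

$$
|w_{pq}|\le\frac{C}{d_{pq}}\Big(u^2\max_{\rm neighbors}|w|+u^3\Big)\le\frac{Cu^2}{d_{pq}}. \tag{B4}
$$

Given $\delta>0$, call $(k,k')$ regular if $|\sin2k|$, $|\sin2k'|$, and $|\sin(k\pm k')|$ are all at least $\delta$. At a regular point, each neighbor $(p',q')$ satisfies $d_{pq}+d_{p'q'}\ge\delta/2$, and thus

$$
\frac1{d_{pq}d_{p'q'}}\le\frac2\delta\Big(\frac1{d_{pq}}+\frac1{d_{p'q'}}\Big).
$$

If $p,q\ge1$ and $(p,q)\ne(1,1)$, then $(0,0)$ is not a neighbor. Inserting the second bound of Eq. (B4) into the first gives, at regular points,

$$
|w_{pq}|\le C\Big(\frac{u^4}{\delta}+u^3\Big)\sum\frac1{d_{p'q'}}, \tag{B5}
$$

where the sum runs over $(p,q)$ and its neighbors.

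The irregular points lie in a bounded number of strips of width $O(\delta)$, parallel to the axes or the diagonals. Along a segment in $I^2$ on which $pk-qk'$ changes at an integer rate $j\ge1$,

$$
\int d_{pq}^{-1}\le C(|I|+1/j)\log(1/\sigma). \tag{B6}
$$

Along the strips, $j$ is $p$, $q$, $p+q$, or $|p-q|$, so it is nonzero when $p\ne q$ and $p,q\ge1$. We use Eq. (B5) at regular points and Eq. (B4) in the strips. Since $P|I|\ge c\sigma^{-\gamma}$, summation gives

$$
\sum_{\substack{1\le p,q\le P\\p\ne q}}\iint_{I^2}|w_{pq}|\le CP^2|I|^2u^2\Big(\frac{u^2}\delta+u+\frac\delta{|I|}\Big)\log\frac1\sigma. \tag{B7}
$$

### 3. Edge intervals

Take $\delta=u\kappa^{1/2}$ in Eq. (B7). For the diagonal terms, Eqs. (B4) and (B6) give $\sum_p\iint|w_{pp}|\le C\sigma^{-C\gamma}u^2\kappa$. The weight in Eq. (B3) is $O(\kappa^4)$. Therefore, for all real $t$,

$$
\mathbb E|B_I(t)|^2\le C\sigma^{-C\gamma}\big(\sigma^3\kappa^{-5/2}+\sigma^2\kappa\big)\le C\sigma^{2-C\gamma}\big(\sigma^{1/16}+\sigma^\theta\big). \tag{B8}
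$$

### 4. Central interval

Here $O^*(\cdot)$ allows an extra factor $\sigma^{-C\theta}$, with $C$ independent of $\theta$ and $\gamma$. We take $\delta=\sigma^{1/6}$, $|t|\ge\sigma^{-1/3}$, and $\omega=k-k'$.

Equations (B4) and (B6) with $q=0$ give

$$
\mathbb EB_{I_0}=O^*(\sigma^2). \tag{B9}
$$

By Eq. (B7), the terms with $p\ne q$ contribute $O^*(\sigma^{13/6})$ to Eq. (B3). It remains to treat $K=\sum_{p=1}^Pw_{pp}$.

*Distant energies, $|\sin\omega|\ge\delta$.* The strip parallel to $k=k'$ is now excluded. The argument for Eq. (B7) therefore applies to $w_{pp}$ with $p\ge2$. It also applies to $w_{11}$ after we subtract the contribution of its neighbor $w_{00}=1$, which is

$$
\frac{\sigma^2}{4ss'(e^{-2i\omega}-1+c_{11})}.
$$

Dropping $c_{11}$ costs $O^*(\sigma^4/\delta^2)$. Hence $K=\sigma^2/[4ss'(e^{-2i\omega}-1)]$ in this region, up to an error of $L^1$ norm $O^*(\sigma^{13/6})$. One integration by parts in $k$ bounds the contribution of this function to Eq. (B3) by $O^*(\sigma^2/(\delta|t|))=O^*(\sigma^{13/6})$.

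*Nearby energies, $|\sin\omega|<\delta$.* For small $\theta$, this region is the strip $|\omega|<\arcsin\delta$, and $d_{pp}\ge c|\omega|$ in it. Expand Eq. (7) in $\omega$, using Eq. (B4) for the errors:

$$
2p\Big(\frac\eta s-i\omega\Big)w_{pp}=\frac{\sigma^2p^2}{4s^2}\big(w_{p+1,p+1}+w_{p-1,p-1}-2w_{pp}\big)+O^*(e_p).
$$

Here $e_p=\sigma^2|\omega|+\sigma^3+\sigma^4\sum d_{p'q'}^{-1}$, with the sum over the neighbors of $(p,p)$ that have $p'\ne q'$.

Divide by $p$ and sum. The second differences telescope:

$$
\sum_{p=1}^Pp\,(w_{p+1,p+1}+w_{p-1,p-1}-2w_{pp})=1+Pw_{P+1,P+1}-(P+1)w_{PP}.
$$

The last two terms are negligible. To integrate $e_p/|\eta/s-i\omega|$ over the strip, we first integrate at fixed $\omega$, using Eq. (B6), and then over $\omega$. The result is $O^*(\sigma^2\delta+\sigma^3)$.

Since $E-E'=2s\omega+O(\omega^2)$, it follows that

$$
K=\frac{\sigma^2}{4s\,[2\eta-i(E-E')]}
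$$

in the strip, up to an error of $L^1$ norm $O^*(\sigma^{13/6})$.

We change variables to $E,E'$ in Eq. (B3). At the same cost, we replace $h's'$ by $hs$ and discard the values of $k$ within $2\delta$ of the ends of $I_0$. The inner integral is then

$$
\int_{-y_1}^{y_2}\frac{e^{-iyt}\,dy}{2\eta-iy}=2\pi e^{-2\eta t}\,\mathbf 1_{t>0}+O^*\Big(\frac1{\delta|t|}\Big),
$$

because $y_1,y_2\ge c\kappa\delta$. Altogether,

$$
\mathbb E|B_{I_0}(t)|^2=\mathbf 1_{t>0}\,e^{-2\eta t}\,\frac{\sigma^2}\pi\int_{I_0}h^2s^2dk+O^*(\sigma^{13/6}). \tag{B10}
$$

Now choose $\theta$ small, and then $\gamma$ much smaller than $\theta$. By Eqs. (B8) and (B10), the edge terms and $B_{I_0}(-t)$ in Eq. (B2) have total root mean square $O(\sigma^{1+c})$. Also, $e^{\eta t}\le e^g$ and $(e^{\eta t}-1)A_h^0=O(\sigma^2)$. Equations (B2), (B9), and (B10) give Eq. (B1), which completes the proof of Eq. (10).

## Appendix C: Derivation of the revivals

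### 1. Laplace transform

We return to the finite chain. Fix $a>0$ and put $\eta=a/(2L)$. Let $m_{n_0}$ be the diagonal Green function at $n_0$. Plancherel's theorem gives

$$
\Lambda_L(a)\equiv\int_0^\infty e^{-at/L}S(t)\,dt=\frac1\pi\,\mathbb E\int(\operatorname{Im}m_{n_0})^2dE. \tag{C1}
$$

With $h_0$ cut off as in Appendix B, $\operatorname{Im}m_{n_0}$ equals $[h_0+O(\sigma)]\operatorname{Im}m$ up to a function of $L^2$ norm $O(\sqrt\eta)$. By Eq. (A1), the set $\mathcal E$ does not contribute in the limit. Outside $\mathcal E$, all moments of $\operatorname{Im}m$ are bounded, by Eqs. (A2) and (A3). It therefore suffices to work on compact subintervals of $0<k<\pi$, where the series in Eq. (4) can be truncated uniformly in $L$.

Take $k'=k\ne\pi/2$. Let $w_{pq}(n)$ be the moments for a chain of $n$ sites, starting from $m=0$ and $R=e^{2ik}$ at $n=0$. Define

$$
f_{pq}(n/L)=e^{-2i(p-q)k(n+1)}w_{pq}(n).
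$$

These functions are bounded by 1 and, by Eq. (7), have increments $O(1/L)$. Every subsequence thus has a further subsequence along which all of them converge uniformly.

The terms with $j\ne l$ in Eq. (7) now carry the phases $e^{2i(j-l)kn}$, with $|j-l|\in\{1,2\}$. They vanish in the limit by summation by parts. With $\zeta=a/s$, every limit satisfies $f_{pq}(0)=1$ and

$$
\partial_yf_{pq}=xpq\,(f_{p+1,q+1}+f_{p-1,q-1}-2f_{pq})-\Big[\frac\zeta2(p+q)+3x(p-q)^2\Big]f_{pq}. \tag{C2}
$$

This is the backward equation of a Markov chain with killing. Its jump chain is a symmetric random walk absorbed when $pq=0$, so it makes finitely many jumps. By the Feynman–Kac formula, the bounded solution is unique, and the whole sequence converges. In particular,

$$
F_p(y)\equiv f_{pp}(y)=\mathbb E_p\exp\Big(-\zeta\int_0^yN_{y'}\,dy'\Big), \tag{C3}
$$

where $N$ starts at $p$ and jumps from $n$ to $n\pm1$, each at rate $xn^2$.

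Insert Eq. (4) into Eq. (C1). The terms with $p\ne q$ carry the factor $e^{2i(p-q)k(L+1)}$ and vanish by the Riemann–Lebesgue lemma. Hence

$$
\Lambda_L(a)\to\Lambda(a)=\frac2\pi\int_0^\pi h_0^2s^3\Big[1+2\sum_{p\ge1}F_p(1)\Big]dk. \tag{C4}
$$

### 2. Sum rule

Divide Eq. (C2) with $p=q$ by $p$, and sum over $p\ge1$ at $y=1$. By Eqs. (A2) and (A3), $F_p(1)$ decays faster than any power of $p$. The second differences telescope to $F_0=1$, so

$$
\zeta\sum_{p\ge1}F_p=x-\sum_{p\ge1}\frac{\partial_yF_p}{p}
=x+\zeta\sum_{p\ge1}\mathbb E_p\Big[\frac{N_1}{p}\,e^{-\zeta\int_0^1N_y\,dy}\Big].
$$

The process $N_y/p$ is a nonnegative martingale with mean 1 and second moment at most $e^{2xy}$. Using it as a density changes the rates $xn^2$ into $xn(n\pm1)$, which are those of $\widehat N$. Thus

$$
\sum_{p\ge1}F_p(1)=\frac x\zeta+\sum_{p\ge1}\widehat{\mathbb E}_p\,e^{-\zeta\Theta}. \tag{C5}
$$

Equations (6), (C4), and (C5) give

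$$
\Lambda(a)=\frac2\pi\int_0^\pi h_0^2s^3dk+\frac{n_0g}{2a}+\int e^{-a\tau}\nu(d\tau).
$$

By the continuity theorem for Laplace transforms, the measures $LS(L\tau)\,d\tau$ converge to an atom at $\tau=0$, plus $(n_0g/2)\,d\tau$, plus $\nu$. The atom is the initial decay.

The law of $\Theta$ has atoms only at integers, since $\Theta$ depends continuously and nontrivially on each jump time. After integration over $k$, the measure $\nu$ therefore has no atoms. This proves Eq. (12).

## Appendix D: Derivation of the saturation value

### 1. Exchange of limits

Let $\pi_\alpha=|\langle n_0|\psi_\alpha\rangle|^2$. Then

$$
a\Lambda_L(a)=L\,\mathbb E\sum_{\alpha,\beta}\pi_\alpha\pi_\beta\,\frac{a^2}{a^2+L^2(E_\alpha-E_\beta)^2}.
$$

The diagonal terms give $L\overline S$, and the others are nonnegative. For $0<\delta<1$, the pairs with $L|E_\alpha-E_\beta|\ge\delta$ contribute at most $2(a/\delta)^2\Lambda_L(1)$.

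For the remaining pairs, let $J_E=[E-1/L,E+1/L]$. Let $\Omega_{E,\delta}$ be the event that $J_E$ contains two eigenvalues closer than $\delta/L$. Each such pair lies in $J_E$ for a set of energies $E$ of length at least $1/L$. Moreover,

$$
\pi_\alpha\le C\mu(\{E_\alpha\}),\qquad L\mu(J_E)\le2\operatorname{Im}m(E+i/L).
$$

By Appendix A and the Cauchy–Schwarz inequality, these pairs contribute at most

$$
C\int\mathbb E\big[(\operatorname{Im}m(E+i/L))^2;\,\Omega_{E,\delta}\big]dE\le o(1)+C\int_{-2}^2\mathbb P(\Omega_{E,\delta})^{1/2}dE.
$$

We use the following result of Ref. [5]. For $0<|E|<2$, the points $L(E_\alpha-E)/s$, shifted by a bounded deterministic sequence, converge in law to a locally finite point process without multiple points. Therefore $\limsup_L\mathbb P(\Omega_{E,\delta})\to0$ as $\delta\to0$.

Taking $L\to\infty$, then $a\to0$, and then $\delta\to0$, with Fatou's lemma, we conclude that

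$$
\lim_{L\to\infty}L\overline S=\lim_{a\to0}a\Lambda(a), \tag{D1}
$$

provided that the right-hand side exists.

### 2. Evaluation

As $p\to\infty$, the generator of $N/p$ tends to $x\,r^2\partial_r^2$. By the diffusion approximation for Markov chains [15], $N_y/p$ converges in law to

$$
G_y=\exp(\sqrt{2x}\,\mathcal B_y-xy),
$$

where $\mathcal B$ is a standard Brownian motion.

At fixed $k$, Eqs. (A2) and (A3) give $F_p(1)\le\min\{1,C(\zeta p)^{-2}\}$, uniformly for small $a$. Dominated convergence of Riemann sums in Eq. (C3) then yields

$$
\zeta\sum_{p\ge1}F_p(1)\longrightarrow\int_0^\infty\mathbb E\,e^{-r\int_0^1G_ydy}\,dr=\mathbb E\Big[\Big(\int_0^1G_y\,dy\Big)^{-1}\Big]. \tag{D2}
$$

This exponential functional is the one that governs the Wigner delay time [9,10]. To evaluate its inverse moment, we use the identity [16]

$$
\mathbb E\Big[\Big(\int_0^Te^{2\mathcal B_y}dy\Big)^{-1}\,\Big|\,\mathcal B_T=b\Big]=\frac{b\,e^{-b}}{T\sinh b}.
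$$

By Brownian scaling, $\int_0^1G_y\,dy$ has the law of $T^{-1}\int_0^Te^{2(\mathcal B_y-y)}dy$ with $T=x/2$. The drift leaves the bridge unchanged and multiplies the density of its endpoint by $e^{-b-T/2}$. For a centered Gaussian $b$ of variance $T$, the right-hand side of Eq. (D2) is thus

$$
e^{-T/2}\,\mathbb E\frac{b\,e^{-2b}}{\sinh b}
=e^{-T/2}\,\mathbb E\Big[\frac b{\sinh b}+2b\sinh b\Big]=\Psi(x)+x.
$$

Finally, Eq. (A2) gives $\zeta\sum_pF_p(1)\le C/s^2$, so dominated convergence applies to the integral over $k$ in Eq. (C4). We obtain

$$
\lim_{a\to0}a\Lambda(a)=\frac4\pi\int_0^\pi\sin^4(n_0k)\,[x+\Psi(x)]\,dk=\frac{n_0g}2+M(g).
$$

With Eq. (D1), this proves Eq. (14).
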